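\documentclass[12pt,leqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\Ball}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Excursion trees and planar Brownian level sets]{Excursion trees and Hausdorff measures of planar Brownian level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhao and Zhao that, almost surely, every level set \(L_x\) of planar Brownian motion is \(\HH^h\)-null precisely when \(\liminf_{r\to0^+}h(r)\log(1/r)=0\). Level sets of positive measure at the critical gauge \(h_0(r)=1/\log(1/r)\) are obtained from binary trees of excursions between concentric circles. The probability of such a tree can be computed exactly, and H\"older continuity alone separates its branches in time. The proof also places the constant \(\sup_x\HH^{h_0}(L_x)\) between \(1/72\) and \(12\).
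\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} discovered that planar Brownian motion has uncountable level sets. By a theorem of Kaufman \cite{Kaufman}, none of its level sets has positive Hausdorff dimension. Gauges smaller in scale than any power are thus needed to measure them.

Throughout, \(B=(B_t)_{t\geqslant0}\) is a standard planar Brownian motion with \(B_0=0\), and
\[
 L_x(I)=\{t\in I:B_t=x\},\quad L_x=L_x([0,\infty)).
\]
Problem~5 of Taylor \cite{Taylor} is to find all gauges \(h\) such that, almost surely, \(\HH^h(L_x)=0\) for every \(x\in\RR^2\). The work of Perkins and Taylor \cite{PT87} shows that \((\log(1/r))^{-\alpha}\) is such a gauge when \(\alpha>2\). Cammarota and M\"orters \cite{CM} extended this to every \(h\) with \(h(r)\log(1/r)\to0\). With the help of the measures of Bass, Burdzy and Khoshnevisan \cite{BBK}, they also found level sets of positive measure for the gauge \(\log\log\log(1/r)/\log(1/r)\). Zhao and Zhao \cite{ZZ} recently solved the problem in full by showing that the critical gauge is
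\[
 h_0(r)=\frac1{\log(1/r)}\quad(0<r<1),\qquad h_0(0)=0.
\]

The purpose of this paper is to give a simpler proof of their classification. Let \(\GG\) be the set of gauges, that is, of nondecreasing right-continuous functions \(h\) on an interval \([0,r_h)\) that vanish at \(0\) and nowhere else. For \(h\in\GG\) and \(E\subseteq\RR\), put
\[
 \HH^h_\delta(E)=\inf\Bigl\{\sum_{i}h(\diam U_i):E\subseteq\bigcup_{i}U_i,\ \diam U_i<\delta\Bigr\},
 \quad \HH^h(E)=\lim_{\delta\to0^+}\HH^h_\delta(E),
\]
the covers being countable, and
\[
 \Lambda(h)=\liminf_{r\to0^+}h(r)\log(1/r).
\]
Let \(\mathcal I\) be the set of nondegenerate subintervals of \([0,\infty)\), bounded or not. The following is \cite[Theorem~1.1]{ZZ}, with numerical values for the constants.

\begin{theorem}\label{thm:main}
Let \(C_0=12\). There is a deterministic number \(m_B\in[1/72,C_0]\) such that, on a single event of probability one, every \(h\in\GG\) and every \(I\in\mathcal I\) have the following properties.
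\begin{enumerate}
\item All the sets \(L_x(I)\), \(x\in\RR^2\), are \(\HH^h\)-null if and only if \(\Lambda(h)=0\).
\item \(\sup_x\HH^{h_0}(L_x(I))=m_B\).
\item If \(\Lambda(h)<\infty\), then \(m_B\Lambda(h)\leqslant\sup_x\HH^h(L_x(I))\leqslant C_0\Lambda(h)\).
\item If \(\Lambda(h)=\infty\), then some \(x\in\RR^2\) has \(\HH^h(L_x(I))=\infty\).
\end{enumerate}
\end{theorem}

\begin{remark}
Sections~4 and~5 of \cite{ZZ} go on to determine the behavior of the dimension of the set of points \(x\) with a given mass. We do not treat those results. The forests and finite-energy measures in \cite[Section~3]{ZZ} are designed for them and are not needed here.
\end{remark}

The difficulty of Theorem~\ref{thm:main} lies in finding one point \(x\) with \(\HH^{h_0}(L_x)>0\). From \cite{ZZ} we keep the plan of building a binary tree of visits, squaring the scale at each generation, and applying the second moment method to the center. In \cite{ZZ} the nodes are time intervals of prescribed lengths. That choice calls for short-time hitting estimates, confinement events, a recursive inequality for the success probabilities, a product bound for randomly ordered time windows, and a closed relaxation of the tree from which to extract a limit.

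Our tree involves no condition on time. Its nodes are the excursions between successive circles of radii \(\rho_j=\exp(-12\cdot2^j)\) about the center. An excursion has exactly two children with probability \(2/27\), so the probability of a complete binary tree is a power of \(2/27\). Excursions in disjoint disks cannot overlap in time, and the two-point estimate follows by listing them in chronological order. Time enters only at the end: H\"older continuity keeps distinct excursions of generation \(j\) about \(\rho_j^3\) apart, and replacing a scale by its cube changes \(h_0\) only by a factor of \(3\).

Second moment arguments for excursions between concentric circles are well established; see Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} for thick points and M\"orters and Peres \cite[Theorem~9.24]{MP} for uncountable level sets. The binary nesting of visits goes back to \cite{DEK}. The remaining parts of our proof are known arguments, which we include in full. The upper bound in Section~\ref{sec:covers} is that of \cite[Section~3]{CM} with explicit constants. The measurability lemma and the zero--one law by scaling follow \cite{ZZ}.

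\section{Preliminaries and the covering bound}\label{sec:covers}

The open disk with center \(x\) and radius \(r\) is denoted by \(\Ball(x,r)\), and \(\tau_R\) is the exit time of \(B\) from \(\Ball(0,R)\). Besides scaling, neighborhood recurrence and the strong Markov property, we use two classical facts. The first is the annulus formula \cite[Theorem~3.18]{MP}: for Brownian motion started at \(y\) with \(0<r<|y-x|<R\),
\begin{equation}\label{eq:annulus}
 \PP_y\{B\text{ reaches }\partial\Ball(x,r)\text{ before }\partial\Ball(x,R)\}
 =\frac{\log(R/|y-x|)}{\log(R/r)}.
\end{equation}
The second follows from H\"older continuity of every order below \(1/2\) \cite[Section~1.2]{MP}: almost surely, for each \(T<\infty\) there is \(\delta>0\) such that
\begin{equation}\label{eq:holder}
 |B_t-B_s|\leqslant\tfrac12|t-s|^{1/3},\quad s,t\in[0,T],\ |t-s|<\delta.
\end{equation}

\begin{lemma}\label{lem:gauges}
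Let \(E\subseteq\RR\).
\begin{enumerate}
\item If \(h\in\GG\) and \(0<d<\Lambda(h)\), then \(\HH^h(E)\geqslant d\,\HH^{h_0}(E)\).
\item If \(c>0\) and \(t\in\RR\), then \(\HH^{h_0}(t+cE)=\HH^{h_0}(E)\).
\item If \(E\) is compact, then finite covers by open intervals suffice to compute \(\HH^{h_0}_\delta(E)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) holds because \(h\geqslant dh_0\) near zero, and part~(ii) because \(h_0(cr)/h_0(r)\to1\) as \(r\to0^+\). For~(iii), use the continuity of \(h_0\) to enlarge the \(i\)th set of a cover to an open interval shorter than \(\delta\), at an extra cost of at most \(\varepsilon2^{-i}\), and take a finite subcover.
\end{proof}

\begin{lemma}\label{lem:borel}
The function \(\Phi(w)=\sup_x\HH^{h_0}(w^{-1}(x))\) is Borel on \(C([0,1],\RR^2)\).
\end{lemma}
\begin{proof}
Let \(F(c,\delta)\) be the set of paths \(w\) with \(\HH^{h_0}_\delta(w^{-1}(x))\geqslant c\) for some \(x\). For \(m\geqslant0\), the set \(\{\Phi>m\}\) is the union of the \(F(c,\delta)\) over rational \(c>m\) and \(\delta\in(0,1)\). It is therefore enough to show that \(F(c,\delta)\) is closed when \(c>0\).

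Suppose that \(w_n\to w\) uniformly and \(\HH^{h_0}_\delta(w_n^{-1}(x_n))\geqslant c\). Since \(x_n\) is in the range of \(w_n\), we may assume that \(x_n\) converges to a point \(x\). Take a finite cover of \(w^{-1}(x)\) by open intervals shorter than \(\delta\). On the compact part of \([0,1]\) left uncovered, \(|w-x|\) is bounded away from zero. Hence the same intervals cover \(w_n^{-1}(x_n)\) for large \(n\), and their total cost is at least \(c\). Lemma~\ref{lem:gauges}(iii) gives \(w\in F(c,\delta)\).
\end{proof}

\subsection{The upper bound for all gauges}

\begin{proposition}\label{prop:upper}
Almost surely, \(\HH^h(L_x)\leqslant12\,\Lambda(h)\) for all \(h\in\GG\) and all \(x\in\RR^2\).
\end{proposition}
\begin{proof}
Fix an integer \(R\geqslant1\) and a disk \(D=\overline\Ball(z,\varepsilon)\) with \(|z|\leqslant R\) and \(\varepsilon\leqslant(2R)^{-2}\). Put
\[
 S_1=\inf\{t\geqslant0:B_t\in D\},\quad
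 S_{k+1}=\inf\{t\geqslant S_k+\varepsilon:B_t\in D\}.
\]
The intervals \([S_k,S_k+\varepsilon]\) with \(S_k<\tau_R\) cover \(L_x([0,\tau_R))\) for every \(x\in D\). Let \(N_D\) be their number.

The transition density at time \(\varepsilon\) is at most \(1/(2\pi\varepsilon)\). Given the path up to \(S_k\), we thus have \(|B_{S_k+\varepsilon}-z|\geqslant\sqrt\varepsilon\) with probability at least \(1/2\). By \eqref{eq:annulus}, a path started at such a point reaches the complement of \(\Ball(z,2R)\) before \(D\) with probability at least
\[
 \frac{\log(1/\sqrt\varepsilon)}{\log(2R/\varepsilon)}\geqslant\frac13.
\]
If both things happen, then \(\tau_R\leqslant S_{k+1}\). Consequently \(\PP(N_D>k)\leqslant(5/6)^k\).

For each large \(n\), cover \(\Ball(0,R)\) by \(O_R(e^{2n})\) such disks with \(\varepsilon=e^{-n}\). Since \(e^2(5/6)^{12}<1\), the Borel--Cantelli lemma gives the following almost surely, for every integer \(R\): when \(n\) is large, each set \(L_x([0,\tau_R))\) is covered by at most \(12n\) intervals of length \(e^{-n}\). On this event, take any \(h\in\GG\), a small \(r>0\), and \(n=\lceil\log(1/r)\rceil\). Then
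\[
 \HH^h_{2r}\bigl(L_x([0,\tau_R))\bigr)\leqslant12n\,h(e^{-n})
 \leqslant12\bigl(1+\log(1/r)\bigr)h(r).
\]
Take the lower limit as \(r\to0^+\), and then let \(R\to\infty\).
\end{proof}

\section{Critical levels from excursion trees}\label{sec:trees}

In this section we use the notation
\[
 \rho_j=\exp(-12\cdot2^j)\quad(j\geqslant0),\qquad q=\frac2{27},\qquad
 A=\{x\in\RR^2:\tfrac18\leqslant|x|\leqslant\tfrac14\},\qquad \tau=\tau_1.
\]
Note that \(\rho_{j+1}=\rho_j^2\). For \(x\in A\), the disk \(\overline\Ball(x,\rho_0)\) lies in \(\Ball(0,1)\) and does not contain the origin.

\subsection{Binary excursions}

Let \(x\in A\) and \(j\geqslant0\). The \emph{\(j\)-excursions about \(x\)} are the time intervals \([U_i,V_i]\), \(i\geqslant1\), where \(V_0=0\) and
\[
 U_i=\inf\{t\geqslant V_{i-1}:|B_t-x|=\rho_{j+1}\},\quad
 V_i=\inf\{t\geqslant U_i:|B_t-x|=\rho_j\}.
\]
For fixed \(x\), recurrence makes these stopping times almost surely finite. During a \(j\)-excursion we have \(|B_t-x|\leqslant\rho_j\), and at all other times \(|B_t-x|>\rho_{j+1}\). Hence every \((j+1)\)-excursion is contained in exactly one \(j\)-excursion, and we call it a \emph{child} of the latter. An excursion that begins before \(\tau\) also ends before \(\tau\).

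Fix \(n\geqslant0\). We call every \(n\)-excursion \emph{\(n\)-binary}. For \(j<n\), we call a \(j\)-excursion \(n\)-binary if it has exactly two children and both are \(n\)-binary. This property depends only on the path during the excursion.

\begin{lemma}\label{lem:binary}
Let \(0\leqslant j\leqslant n\). Start Brownian motion at any point of \(\partial\Ball(x,\rho_{j+1})\) and run it until it reaches \(\partial\Ball(x,\rho_j)\). The resulting \(j\)-excursion is \(n\)-binary with probability
\[
 p_{n,j}=q^{2^{n-j}-1}.
\]
\end{lemma}
\begin{proof}
We use downward induction on \(j\), the case \(j=n\) being trivial. At the start of the excursion, and again at the end of each child, the path is at distance \(\rho_{j+1}\) from \(x\). By \eqref{eq:annulus}, from there it begins a new child before the excursion ends with probability
\[
 \frac{\log(\rho_j/\rho_{j+1})}{\log(\rho_j/\rho_{j+2})}=\frac13.
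\]
The path must twice begin a child and make it \(n\)-binary, and then end the excursion. By the strong Markov property, this has probability
\[
 \Bigl(\frac13\,p_{n,j+1}\Bigr)^2\cdot\frac23=q\,p_{n,j+1}^2=q^{2^{n-j}-1}.\qedhere
\]
\end{proof}

\subsection{One- and two-point estimates}

For \(x\in A\), let \(F_n(x)\) be the event that exactly one \(0\)-excursion about \(x\) begins before \(\tau\), and that this excursion is \(n\)-binary. On \(F_n(x)\), for each \(j\leqslant n\), exactly \(2^j\) of the \(j\)-excursions about \(x\) begin before \(\tau\), and all of these are \(n\)-binary.

\begin{lemma}\label{lem:moments}
There is a constant \(c>0\) such that, for all \(n\geqslant0\) and all distinct \(x,y\in A\):
\begin{enumerate}
\item \(F_{n+1}(x)\subseteq F_n(x)\), and the indicator of \(F_n(x)\) is a Borel function of \((B,x)\);
\item \(\PP(F_n(x))\geqslant c\,q^{2^n}\);
\item \(\PP(F_n(x)\cap F_n(y))\leqslant e^6\,|x-y|^{-1}q^{2^{n+1}}\).
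\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion in~(i) is clear. The time \(\inf\{t\geqslant s:|w(t)-x|=\rho\}\) is lower semicontinuous in \((s,w,x)\), for locally uniform convergence of the path \(w\). Thus the endpoints of all excursions are Borel functions of \((B,x)\), and~(i) follows.

For~(ii), observe that \(\Ball(x,1/2)\subseteq\Ball(0,1)\subseteq\Ball(x,2)\). Hence \(F_n(x)\) occurs if the path reaches \(\partial\Ball(x,\rho_1)\) before \(\partial\Ball(x,1/2)\), then makes an \(n\)-binary \(0\)-excursion, and then reaches \(\partial\Ball(x,2)\) before \(\partial\Ball(x,\rho_1)\). Formula~\eqref{eq:annulus}, Lemma~\ref{lem:binary} and \(|x|\leqslant1/4\) give
\[
 \PP(F_n(x))\geqslant
 \frac{\log2}{\log(1/(2\rho_1))}\cdot q^{2^n-1}\cdot
 \frac{\log(\rho_0/\rho_1)}{\log(2/\rho_1)}.
\]

For~(iii), let \(j\geqslant0\) be the least integer with \(2\rho_j<|x-y|\). We claim that
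\begin{equation}\label{eq:two-point}
 \PP(F_n(x)\cap F_n(y))\leqslant q^{2^{n+1}-2^{j+1}}.
\end{equation}
If \(j\geqslant n\), the right side is at least \(1\), so assume \(j<n\). The disks \(\overline\Ball(x,\rho_j)\) and \(\overline\Ball(y,\rho_j)\) are disjoint, so a \(j\)-excursion about \(x\) never overlaps one about \(y\). Merge the two sequences of \(j\)-excursions into a single list in chronological order. Each excursion in the list begins at the first visit to
\[
 \partial\Ball(x,\rho_{j+1})\cup\partial\Ball(y,\rho_{j+1})
\]
after the end of the preceding one, so all endpoints in the list are stopping times. By Lemma~\ref{lem:binary} and the strong Markov property, each excursion in the list is \(n\)-binary about its own center with conditional probability \(p_{n,j}\), given the path up to its beginning. The first \(2^{j+1}\) excursions are therefore all \(n\)-binary with probability
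\[
 p_{n,j}^{2^{j+1}}=q^{2^{n+1}-2^{j+1}}.
\]
On \(F_n(x)\cap F_n(y)\), these are precisely the excursions in the list that begin before \(\tau\), and they are all \(n\)-binary. This proves \eqref{eq:two-point}.

Finally, \(q^{-1}<e^3\) gives \(q^{-2^{j+1}}\leqslant\rho_j^{-1/2}\). If \(j=0\), this bound equals \(e^6\), and \(|x-y|\leqslant1\). If \(j\geqslant1\), it equals \(1/\rho_{j-1}\), which is at most \(2/|x-y|\) by the minimality of \(j\). In both cases~(iii) follows from \eqref{eq:two-point}.
\end{proof}

\subsection{The lower bound at the critical gauge}

\begin{proposition}\label{prop:lower}
With positive probability, some \(x\in A\) satisfies \(\HH^{h_0}(L_x([0,\tau]))\geqslant1/72\).
\end{proposition}
\begin{proof}
Let \(Z_n\) be the area of \(\{x\in A:F_n(x)\text{ occurs}\}\). The Cauchy--Schwarz inequality, Tonelli's theorem and Lemma~\ref{lem:moments} give
\[
 \PP(Z_n>0)\geqslant\frac{(\EE Z_n)^2}{\EE Z_n^2}
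 \geqslant\frac{c^2\operatorname{area}(A)^2}{e^6\iint_{A\times A}|x-y|^{-1}\dd x\dd y}>0.
\]
This bound does not depend on \(n\), and \(Z_n\) is nonincreasing. So with positive probability \(Z_n>0\) for every \(n\). Fix a path with this property for which \(\tau<\infty\) and \eqref{eq:holder} holds with \(T=\tau\) and some \(\delta<\rho_0^3\). The rest of the proof is deterministic.

For each \(n\), choose \(x_n\in A\) such that \(F_n(x_n)\) occurs. Let \(T_n\subseteq[0,\tau]\) consist of the \(2^n\) times before \(\tau\) at which an \(n\)-excursion about \(x_n\) begins. Thus \(|B_t-x_n|=\rho_{n+1}\) for \(t\in T_n\). We show that every interval \(J\) with \(0<|J|<\delta\) satisfies
\begin{equation}\label{eq:count}
 2^{-n}\,\#(T_n\cap J)\leqslant72\,h_0(|J|)\quad\text{for all large }n.
\end{equation}
Define \(j\geqslant0\) by \(\rho_{j+1}\leqslant|J|^{1/3}<\rho_j\), and let \(n\geqslant j\). Suppose that two times \(s<t\) in \(T_n\cap J\) lie in different \(j\)-excursions about \(x_n\). The earlier excursion ends at some \(u\in[s,t]\), and
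\[
 |B_u-B_s|\geqslant\rho_j-\rho_{n+1}\geqslant\tfrac12\rho_j>\tfrac12|J|^{1/3},
\]
contrary to \eqref{eq:holder}. Hence \(T_n\cap J\) lies in a single \(n\)-binary \(j\)-excursion and has at most \(2^{n-j}\) elements. Since \(\log(1/|J|)\leqslant3\log(1/\rho_{j+1})=72\cdot2^j\), we obtain \eqref{eq:count}.

Now pass to a subsequence along which \(x_n\to x\in A\). Let \(J_1,\ldots,J_k\) be open intervals shorter than \(\delta\) that cover the compact set \(L_x([0,\tau])\). The function \(|B_t-x|\) is bounded away from zero on \([0,\tau]\setminus\bigcup_iJ_i\), while on \(T_n\) it is at most \(\rho_{n+1}+|x_n-x|\). So the \(J_i\) cover \(T_n\) for all large \(n\) in the subsequence, and \eqref{eq:count} yields
\[
 1\leqslant\sum_{i=1}^k2^{-n}\,\#(T_n\cap J_i)\leqslant72\sum_{i=1}^kh_0(|J_i|).
\]
By Lemma~\ref{lem:gauges}(iii), \(\HH^{h_0}(L_x([0,\tau]))\geqslant\HH^{h_0}_\delta(L_x([0,\tau]))\geqslant1/72\).
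\end{proof}

\subsection{The classification}

Put \(M(I)=\sup_x\HH^{h_0}(L_x(I))\).

\begin{proposition}\label{prop:constant}
There is a deterministic \(m_B\in[1/72,12]\) such that, almost surely, \(M(I)=m_B\) for all \(I\in\mathcal I\).
\end{proposition}
\begin{proof}
For \(0\leqslant a<b<\infty\), Lemma~\ref{lem:gauges}(ii) shows that \(M([a,b])=\Phi(W)\), where
\[
 W_u=\frac{B_{a+(b-a)u}-B_a}{\sqrt{b-a}},\quad0\leqslant u\leqslant1,
\]
is a standard Brownian motion. By Lemma~\ref{lem:borel}, the \(M([a,b])\) are random variables with a common law, and by Proposition~\ref{prop:upper} they are almost surely at most \(12\). Now \(M([0,1])\) and \(M([1,2])\) are bounded above by \(M([0,2])\) and have the same expectation as it does. All three are thus almost surely equal. The first two are independent, so their common value is a constant \(m_B\leqslant12\).

It follows that, almost surely, \(M(J)=m_B\) for every compact \(J\in\mathcal I\) with rational endpoints. On this event, continuity of \(\HH^{h_0}\) from below gives
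\[
 M([0,\infty))=\sup_{N\geqslant1}M([0,N])=m_B.
\]
Any \(I\in\mathcal I\) lies between such a \(J\) and \([0,\infty)\), so \(M(I)=m_B\) as well. Proposition~\ref{prop:lower} forces \(m_B\geqslant1/72\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on the event where the conclusions of Propositions~\ref{prop:upper} and~\ref{prop:constant} both hold. These give~(ii) and the upper bound in~(iii). The lower bound in~(iii) is trivial when \(\Lambda(h)=0\). Otherwise it follows from~(ii) by letting \(d\) increase to \(\Lambda(h)\) in Lemma~\ref{lem:gauges}(i). If \(\Lambda(h)=\infty\), use~(ii) to choose \(x\) with \(\HH^{h_0}(L_x(I))>0\), and let \(d\to\infty\) in the same lemma to obtain~(iv). Since \(m_B>0\), part~(i) is a consequence of~(iii) and~(iv).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBK}
R.~F. Bass, K.~Burdzy and D.~Khoshnevisan,
\emph{Intersection local time for points of infinite multiplicity},
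Ann. Probab. \textbf{22} (1994), 566--625.

\bibitem{CM}
V.~Cammarota and P.~M\"orters,
\emph{On the most visited sites of planar Brownian motion},
Electron. Commun. Probab. \textbf{17} (2012), no.~15, 1--9.

\bibitem{DPRZ}
A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni,
\emph{Thick points for planar Brownian motion and the Erd\H{o}s--Taylor conjecture on random walk},
Acta Math. \textbf{186} (2001), 239--270.

\bibitem{DEK}
A.~Dvoretzky, P.~Erd\H{o}s and S.~Kakutani,
\emph{Points of multiplicity \(\mathfrak c\) of plane Brownian paths},
Bull. Res. Council Israel Sect. F \textbf{7F} (1958), 175--180.

\bibitem{Kaufman}
R.~Kaufman,
\emph{Une propri\'et\'e m\'etrique du mouvement brownien},
C. R. Acad. Sci. Paris S\'er. A \textbf{268} (1969), 727--728.

\bibitem{MP}
P.~M\"orters and Y.~Peres,
\emph{Brownian motion},
Cambridge University Press, Cambridge, 2010.

\bibitem{PT87}
E.~A. Perkins and S.~J. Taylor,
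\emph{Uniform measure results for the image of subsets under Brownian motion},
Probab. Theory Related Fields \textbf{76} (1987), 257--289.

\bibitem{Taylor}
S.~J. Taylor,
\emph{The measure theory of random fractals},
Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 383--406.

\bibitem{ZZ}
Yingyu Zhao and Yunhao Zhao,
\emph{Hausdorff measures of planar Brownian level sets},
preprint (2026), arXiv:2611.17002.

\end{thebibliography}

\end{document}
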